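\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rJ}{\mathrm{J}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rU}{\mathrm{U}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Art}{Art}

\begin{document}

\title[Class field theory for orders]{A short proof of the main theorems of ray class field theory for orders}
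\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorems of Kopp and Lagarias on ray class fields of orders of number fields: existence and uniqueness with a prescribed splitting law, comparison with ray class fields of the maximal order, and Artin reciprocity. The order, the modulus, and the set of real places are arbitrary. The reduction to classical class field theory rests on a one-line formula for the inverse of an ideal and on one use of the Chinese remainder theorem. It needs no localization, primary decomposition, id\`eles, or exact sequences. The exact sequence for change of order and modulus, on which the original proof depends, is recovered as a consequence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns class field theory for an order $\OO$ of a number field $K$, that is, a subring of finite index in the ring of integers $\OO_K$. A \textit{level datum} $(\OO;\fm,\Sigma)$ consists of an order, a nonzero ideal $\fm$ of it, and a set $\Sigma$ of real embeddings of $K$. The ideal $\fm$ need not be invertible, nor coprime to the conductor. Kopp and Lagarias \cite{KL} attached a ray class group and a ray class field to each level datum. Our purpose is to prove their main theorems by a more direct argument.

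\subsection{Background}

For $\OO=\OO_K$ the theorems below are those of Takagi and Artin. As in \cite{KL}, we take this classical case as known; the form we use is Theorem~\ref{thm:classical}. The task is to carry it over to a ring in which ideals may fail to be invertible and may fail to factor into primes.

\subsection{Ray class groups for orders}

We use the definitions of \cite[Sec.~5.1]{KL}. All ideals in this paper are nonzero, and are integral unless called fractional. Let $\rI^*_\fm(\OO)$ be the monoid of invertible ideals $\fa$ that are \textit{coprime} to $\fm$, meaning $\fa+\fm=\OO$. The invertible fractional ideals coprime to $\fm$ form its group of fractions
\[
\rJ^*_\fm(\OO)=\{\fa\fb^{-1}:\fa,\fb\in\rI^*_\fm(\OO)\}.
\]
For $\alpha\in K^\times$, the congruence $\alpha\equiv1\pmod\fm$ means that $\alpha=a/b$ with $a,b\in\OO$, $b\OO+\fm=\OO$, and $a-b\in\fm$. Put
\[
\rP_{\fm,\Sigma}(\OO)=\{\alpha\OO:\alpha\in K^\times,\ \alpha\equiv1\ (\mathrm{mod}\ \fm),\ \rho(\alpha)>0\text{ for all }\rho\in\Sigma\}.
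\]
The \textit{ray class group} is $\Cl_{\fm,\Sigma}(\OO)=\rJ^*_\fm(\OO)/\rP_{\fm,\Sigma}(\OO)$. For $\OO=\OO_K$ it is the usual one.

\subsection{Ray class fields for orders}

Write $(\fa:\fb)=\{x\in K:x\fb\subseteq\fa\}$. Then $(\fm:\OO_K)$ is the largest $\OO_K$-ideal inside $\fm$, and $\ff=(\OO:\OO_K)$ is the \textit{conductor}, which contains the integer $[\OO_K:\OO]$. Directly from the definitions,
\begin{equation}\label{eq:inclusions}
0\neq\ff\fm\subseteq(\fm:\OO_K)\subseteq\ff\cap\fm.
\end{equation}
The following three statements are \cite[Thms.~1.1--1.3]{KL}. In each, $(\OO;\fm,\Sigma)$ is an arbitrary level datum. The first characterizes the ray class field by a splitting law.

\begin{thm}\label{thm:main1}
There is exactly one abelian extension $H^{\OO}_{\fm,\Sigma}$ of $K$ with the following property. A prime $\fp$ of $\OO_K$ coprime to $(\fm:\OO_K)$ splits completely in $H^{\OO}_{\fm,\Sigma}$ if and only if $\fp\cap\OO=\pi\OO$ for some $\pi\in\OO$ with $\pi\equiv1\pmod\fm$ and $\rho(\pi)>0$ for all $\rho\in\Sigma$.
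\end{thm}

The second places this field between two classical ray class fields.

\begin{thm}\label{thm:main2}
One has $H^{\OO_K}_{\fm\OO_K,\Sigma}\subseteq H^{\OO}_{\fm,\Sigma}\subseteq H^{\OO_K}_{(\fm:\OO_K),\Sigma}$.
\end{thm}

The third is the reciprocity law.

\begin{thm}\label{thm:main3}
Put $H_0=H^{\OO}_{\fm,\Sigma}$ and $H_1=H^{\OO_K}_{(\fm:\OO_K),\Sigma}$. There is a unique isomorphism $\Art_\OO:\Cl_{\fm,\Sigma}(\OO)\to\Gal(H_0/K)$ such that
\begin{equation}\label{eq:frobenius}
\Art_\OO([\fp])(\alpha)\equiv\alpha^{\#(\OO/\fp)}\pmod\fP
\end{equation}
for every prime $\fp$ of $\OO$ coprime to $\ff\cap\fm$, every prime $\fP$ of $\OO_{H_0}$ over $\fp\OO_K$, and every $\alpha\in\OO_{H_0}$. Every ideal $\fa$ of $\OO$ coprime to $\ff\cap\fm$ satisfies
\begin{equation}\label{eq:artin}
\Art_\OO([\fa])=\Art([\fa\OO_K])|_{H_0},
\end{equation}
where $\Art:\Cl_{(\fm:\OO_K),\Sigma}(\OO_K)\to\Gal(H_1/K)$ is the classical Artin map.
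\end{thm}

The proofs start from the following observation. Let $\fd=(\fm:\OO_K)$, and let $\fa$ be an ideal of $\OO$ coprime to $\fd$. Then
\begin{equation}\label{eq:intro}
\fa\cdot\bigl(\OO+\fd\,(\fa\OO_K)^{-1}\bigr)=\fa+\fd=\OO.
\end{equation}
This shows both that $\fa$ is invertible and that it can be recovered from $\fa\OO_K$. The rule $[\fa\OO_K]\mapsto[\fa]$ then defines a map $\psi:\Cl_{\fd,\Sigma}(\OO_K)\to\Cl_{\fm,\Sigma}(\OO)$, whose kernel cuts out the desired field. Theorems~\ref{thm:main1} and~\ref{thm:main2} follow at once. Theorem~\ref{thm:main3} also requires that $\psi$ be onto, which comes from the Chinese remainder theorem.

\subsection{Prior work}

The plan of presenting a class group of an order as a quotient of a ray class group of $\OO_K$ is classical. Cox \cite[\S\S7--9]{Cox} explains it for ring class groups of imaginary quadratic orders, and S\"ohngen \cite{Sohngen} treated those orders with a modulus. Lv and Deng \cite{LD} carried it out for arbitrary orders with $(\fm,\Sigma)=(\OO,\emptyset)$. They obtain invertibility by localization, and surjectivity by a count that uses the class number formula for orders. Campagna and Pengo \cite[Sec.~4]{CP}, \cite[Ch.~6]{Pengo} define ray class fields of orders by groups of id\`eles. That definition is quick, but passing from it to the statements above requires a dictionary between id\`eles and invertible ideals of $\OO$. Kopp \cite{Kopp} has recently extended the ray class groups of \cite{KL} to monoids.

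The closest work is \cite{KL} itself, and our map $\psi$ is the one used there. The proofs differ in four places.
\begin{enumerate}
\item In \cite[Lem.~2.13, Prop.~2.18]{KL}, ideals coprime to the conductor are shown to be invertible through primary decomposition and local rings. Here this is the identity \eqref{eq:intro}.
\item The key lemma \cite[Lem.~5.12]{KL} finds representatives of ray classes coprime to a given ideal. Its proof uses an auxiliary invertible modulus, local generators, local conductors, and approximation at places of $K$. Lemma~\ref{lem:moving} does this in one paragraph, working inside $\OO$.
\item In \cite[Secs.~6--7]{KL}, a four-term exact sequence is first built from semilocal unit groups. The map $\psi$ is obtained by comparing two instances of it, and is afterwards identified with contraction. Here $\psi$ is defined by contraction, and the sequence is not needed.
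\item The proof of Theorem~\ref{thm:main2} in \cite{KL} uses five instances of the exact sequence. Here it reduces to the inclusions of sets $(\fm:\OO_K)\subseteq\fm\subseteq\fm\OO_K$.
\end{enumerate}

Several of our ingredients are old. The correspondence between ideals coprime to the conductor is well known; see \cite[Prop.~7.20]{Cox}, \cite{Conrad}, and \cite[Lem.~4.7]{KL}. The second half of our proof of it is the usual one. The identity \eqref{eq:intro} is elementary and may well have been noticed before. Lemma~\ref{lem:ray} is the usual clearing of denominators, as in \cite[Sec.~3]{LD}. Lemma~\ref{lem:moving} adds congruence and sign conditions to the standard argument for moving an invertible ideal away from finitely many primes; compare \cite{Conrad}. All of these are proved in full below, and no result of \cite{KL} is assumed.

\subsection{Contents of the paper}

Section~\ref{sec:ideals} compares the ideals of two orders. Section~\ref{sec:groups} constructs $\psi$. Section~\ref{sec:fields} proves the three main theorems. Section~\ref{sec:exact}, which is not used in their proofs, derives the exact sequence of \cite{KL}. Section~\ref{sec:final} contains two remarks.

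\subsection{Notation}

\begin{itemize}
\item $\OO,\OO'$ are orders of $K$. Every ideal of an order has finite index in it.
\item $[\fa]$ is the class of $\fa$ in the ray class group indicated by the context.
\item $R_{\fm,\Sigma}=\{a\in1+\fm: a\neq0,\ \rho(a)>0\text{ for all }\rho\in\Sigma\}$, a multiplicative monoid.
\end{itemize}

\section{Extension and contraction of ideals between orders}\label{sec:ideals}

The main theorems need only the case $\OO'=\OO_K$ of the next lemma, but the general case has the same proof.

\begin{lem}\label{lem:ext}
Let $\OO\subseteq\OO'$, and let $\fd$ be an ideal of $\OO'$ contained in $\OO$.
\begin{enumerate}
\item An ideal $\fa$ of $\OO$ coprime to $\fd$ is invertible whenever the $\OO'$-ideal $\fa\OO'$ is.
\item Extension $\fa\mapsto\fa\OO'$ is an isomorphism of monoids $\rI^*_\fd(\OO)\to\rI^*_\fd(\OO')$. Its inverse is contraction $\fA\mapsto\fA\cap\OO$.
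\item If $\pi\in\OO$ and $\pi\OO'\in\rI^*_\fd(\OO')$, then $\pi\OO'\cap\OO=\pi\OO$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of (1)]
Put $\fA=\fa\OO'$. Since $\fA^{-1}$ is an $\OO'$-module, $\fa\fA^{-1}=\fA\fA^{-1}=\OO'$. Hence
\begin{equation}\label{eq:inverse}
\fa\,(\OO+\fd\fA^{-1})=\fa+\fd=\OO,
\end{equation}
and $\fa$ is invertible.
\end{proof}

\begin{proof}[Proof of (2)]
Extension preserves products, invertibility, and coprimality to $\fd$. It is injective on $\rI^*_\fd(\OO)$ because \eqref{eq:inverse} expresses $\fa^{-1}$ in terms of $\fa\OO'$.

Given $\fA\in\rI^*_\fd(\OO')$, put $\fa=\fA\cap\OO$, and write $1=a+d$ with $a\in\fA$ and $d\in\fd$. Then $a=1-d\in\fa$, so $\fa$ is coprime to $\fd$. Also $d\fA\subseteq\fa$, so $\fA\subseteq a\fA+d\fA\subseteq\fa\OO'\subseteq\fA$. Thus $\fa\OO'=\fA$, and $\fa$ is invertible by (1).
\end{proof}

\begin{proof}[Proof of (3)]
As $\pi$ is a unit of the finite ring $\OO'/\fd$, a positive power of $\pi$ lies in $1+\fd$. So $\pi\OO\in\rI^*_\fd(\OO)$, and (2) applies.
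\end{proof}

\begin{eg}
Take $\OO=\Z[2i]$, $\OO'=\Z[i]$, and $\fd=2\OO'$. The ideal $(2+i)\OO'$ has the generator $1-2i\in\OO$, so its contraction is $(1-2i)\OO$. Coprimality to $\fd$ is needed in (2), since the distinct invertible ideals $2\OO$ and $2i\OO$ have the same extension.
\end{eg}

\section{Ray class groups of orders}\label{sec:groups}

In this section we fix a level datum $(\OO;\fm,\Sigma)$ and write $R=R_{\fm,\Sigma}$.

\subsection{The principal ray class}

We first remove denominators from the congruence condition.

\begin{lem}\label{lem:ray}
One has $\rP_{\fm,\Sigma}(\OO)=\{(a/b)\OO:a,b\in R\}$. The integral ideals in this group are exactly the ideals $\pi\OO$ with $\pi\in R$.
\end{lem}

\begin{proof}
The inclusion $\supseteq$ is clear. Conversely, let $\alpha=a/b\in K^\times$ be positive at $\Sigma$, with $a,b\in\OO$, $b\OO+\fm=\OO$, and $a-b\in\fm$. Since $\OO/\fm$ is finite, $b^{2k}\in R$ for some $k\geq1$. Then $\alpha b^{2k}=ab^{2k-1}$ also lies in $R$, so $\alpha$ is a quotient of elements of $R$. Finally, if $\pi=a/b\in\OO$ with $a,b\in R$, then $\pi\equiv\pi b=a\equiv1\pmod\fm$ in $\OO$, so $\pi\in R$.
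\end{proof}

\subsection{Representatives coprime to an auxiliary ideal}

The next lemma will give the surjectivity of $\psi$.

\begin{lem}\label{lem:moving}
For any ideal $\fd\subseteq\fm$ of $\OO$, every class in $\Cl_{\fm,\Sigma}(\OO)$ contains a member of $\rI^*_\fd(\OO)$.
\end{lem}

\begin{proof}
Let $\fp_1,\dots,\fp_n$ be the maximal ideals of $\OO$ that contain $\fd$ but not $\fm$. The ideals $\fm,\fp_1,\dots,\fp_n$ are pairwise coprime. So for $\fa\in\rI^*_\fm(\OO)$, the Chinese remainder theorem for the $\OO$-module $\fa$ says that
\[
\fa\longrightarrow\fa/\fm\fa\times\fa/\fp_1\fa\times\dots\times\fa/\fp_n\fa
\]
is onto. Now $\fa$ meets $1+\fm$ by coprimality, and $\fp_i\fa\neq\fa$ by invertibility. Hence some $x\in\fa\cap(1+\fm)$ lies in no $\fp_i\fa$. Adding to $x$ a large positive rational integer belonging to $\fd\fa$ preserves these conditions and makes $x\in R$. The invertible ideal $\fb=x\fa^{-1}\subseteq\OO$ lies in no $\fp_i$. It contains $x\in1+\fm$, so it lies in no maximal ideal containing $\fm$ either. Thus $\fb\in\rI^*_\fd(\OO)$, and $[\fb]=[\fa]^{-1}$.

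The same step applied to $\fb$ gives a representative of $[\fa]$ in $\rI^*_\fd(\OO)$. Taking products gives one for every class $[\fa_1][\fa_2]^{-1}$.
\end{proof}

\subsection{Comparison with a larger order}

The three lemmas combine as follows.

\begin{prop}\label{prop:psi}
Let $\OO\subseteq\OO'$, and let $\fd$ be an ideal of $\OO'$ contained in $\fm$. There is a surjective homomorphism
\[
\psi:\Cl_{\fd,\Sigma}(\OO')\longrightarrow\Cl_{\fm,\Sigma}(\OO)
\]
with $\psi([\fA])=[\fA\cap\OO]$ for all $\fA\in\rI^*_\fd(\OO')$. For these $\fA$,
\begin{equation}\label{eq:kernel}
\begin{aligned}
\psi([\fA])=1&\iff\fA\cap\OO=\pi\OO\text{ for some }\pi\in R\\
&\iff\fA=\pi\OO'\text{ for some }\pi\in R.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ext}(2), contraction is multiplicative on $\rI^*_\fd(\OO')$, with image $\rI^*_\fd(\OO)$. It therefore extends to a homomorphism $\rJ^*_\fd(\OO')\to\rJ^*_\fm(\OO)$. This sends $a\OO'$ to $a\OO$ for $a\in R_{\fd,\Sigma}\subseteq R$, so it descends to the ray class groups by Lemma~\ref{lem:ray} for $(\OO';\fd,\Sigma)$. The resulting map is onto by Lemma~\ref{lem:moving}. The first equivalence in \eqref{eq:kernel} is Lemma~\ref{lem:ray}, and the second is Lemma~\ref{lem:ext}(2) and (3).
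\end{proof}

\section{Ray class fields of orders}\label{sec:fields}

\subsection{The classical theorems}

We use the following two facts about the maximal order. See \cite[Thms.~8.2 and 8.6]{Cox} for the first and \cite[Thm.~8.19]{Cox} for the second. All extensions lie in a fixed algebraic closure of $K$.

\begin{thm}\label{thm:classical}
Let $K$ be a number field.
\begin{enumerate}
\item {\rm(Takagi, Artin)} For each ideal $\fd$ of $\OO_K$ and each set $\Sigma$ of real embeddings, there is a finite abelian extension $H_1/K$, the classical ray class field, which is unramified at the prime ideals $\fp\nmid\fd$, and an isomorphism $\Art:\Cl_{\fd,\Sigma}(\OO_K)\to\Gal(H_1/K)$ taking the class of each such $\fp$ to its Frobenius automorphism.
\item {\rm(Bauer)} Let $L$ and $L'$ be finite Galois extensions of $K$. If all but finitely many of the primes that split completely in $L$ also split completely in $L'$, then $L'\subseteq L$.
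\end{enumerate}
\end{thm}

For the rest of this section, take $\fd=(\fm:\OO_K)$. Let $H_1$ and $\Art$ be as in Theorem~\ref{thm:classical}(1), and let $\psi$ be the map of Proposition~\ref{prop:psi} with $\OO'=\OO_K$. Define $H_0\subseteq H_1$ to be the fixed field of $\Art(\ker\psi)$.

\subsection{Proof of Theorem~\ref{thm:main1}}

\begin{proof}
A prime $\fp\nmid\fd$ of $\OO_K$ is unramified in $H_0$, with Frobenius automorphism $\Art([\fp])|_{H_0}$. It therefore splits completely in $H_0$ if and only if $\psi([\fp])=1$. By \eqref{eq:kernel}, this is the stated condition, so we may take $H^\OO_{\fm,\Sigma}=H_0$.

Let $L/K$ be any abelian extension with the same splitting law. Theorem~\ref{thm:classical}(2) puts each finite subextension of $L$ inside $H_0$, so $L\subseteq H_0$. It then gives $H_0\subseteq L$ as well.
\end{proof}

When $\OO=\OO_K$, we have $\fd=\fm$ and $\psi$ is the identity. So $H^{\OO_K}_{\fm,\Sigma}$ is the classical ray class field, and our $H_1$ is the field so named in Theorem~\ref{thm:main3}.

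\subsection{Proof of Theorem~\ref{thm:main2}}

The same argument compares any two level data, with no condition on their orders.

\begin{thm}\label{thm:monotone}
Let $(\OO;\fm,\Sigma)$ and $(\OO';\fm',\Sigma')$ be level data with $\fm\subseteq\fm'$ as subsets of $K$ and $\Sigma\supseteq\Sigma'$. Then $H^{\OO'}_{\fm',\Sigma'}\subseteq H^{\OO}_{\fm,\Sigma}$.
\end{thm}

\begin{proof}
By the second line of \eqref{eq:kernel}, the primes of $\OO_K$ that split completely in $H^\OO_{\fm,\Sigma}$ are, with finitely many exceptions, those having a generator in $R_{\fm,\Sigma}$. The same holds for the second datum. Since $R_{\fm,\Sigma}\subseteq R_{\fm',\Sigma'}$, Theorem~\ref{thm:classical}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
For any order $\OO'\supseteq\OO$ we have $(\fm:\OO')\subseteq\fm\subseteq\fm\OO'$. Hence
\[
H^{\OO'}_{\fm\OO',\Sigma}\subseteq H^\OO_{\fm,\Sigma}\subseteq H^{\OO'}_{(\fm:\OO'),\Sigma},
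\]
which is the relative form \cite[Thm.~7.5]{KL}. Now take $\OO'=\OO_K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main3}}

\begin{proof}
The maps $\psi$ and $\Art(\cdot)|_{H_0}$ send $\Cl_{\fd,\Sigma}(\OO_K)$ onto $\Cl_{\fm,\Sigma}(\OO)$ and $\Gal(H_0/K)$ respectively, and they have the same kernel. So there is an isomorphism $\Art_\OO$ with $\Art_\OO\circ\,\psi=\Art(\cdot)|_{H_0}$.

By \eqref{eq:inclusions}, an ideal $\fa$ of $\OO$ is coprime to $\ff\cap\fm$ if and only if it is coprime to $\fd$. Every ideal of $\OO_K$ is invertible, so Lemma~\ref{lem:ext} shows that such an $\fa$ is invertible and equals $\fa\OO_K\cap\OO$. Thus $[\fa]=\psi([\fa\OO_K])$, which gives \eqref{eq:artin}.

The equality $\fa=\fa\OO_K\cap\OO$ also says that $\OO/\fa\to\OO_K/\fa\OO_K$ is injective. This map is onto because $\OO_K=\fd+\fa\OO_K$ and $\fd\subseteq\OO$. So $\fa$ is prime exactly when $\fa\OO_K$ is, and their residue fields then agree. Hence \eqref{eq:frobenius} says precisely that $\Art_\OO([\fp])$ is the Frobenius automorphism of $\fp\OO_K$ in $H_0/K$, which holds by \eqref{eq:artin}. Finally, the ideals $\fp\OO_K$ run through all primes of $\OO_K$ not dividing $\fd$, so their classes generate $\Cl_{\fd,\Sigma}(\OO_K)$. As $\psi$ is onto, the classes $[\fp]$ generate $\Cl_{\fm,\Sigma}(\OO)$, and $\Art_\OO$ is unique.
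\end{proof}

\section{The exact sequence for change of order and modulus}\label{sec:exact}

The main theorems are now proved. We show that the principal result of Kopp and Lagarias on ray class groups, \cite[Thm.~6.5]{KL}, follows from the same lemmas. Write $\rU_{\fm,\Sigma}(\OO)=\OO^\times\cap R_{\fm,\Sigma}$. For $\fd\subseteq\fm$, let $\rU_\fm(\OO/\fd)$ be the group of units of $\OO/\fd$ that are congruent to $1$ modulo $\fm/\fd$.

\begin{thm}\label{thm:exact}
Let $(\OO;\fm,\Sigma)$ and $(\OO';\fm',\Sigma')$ be level data with $\OO\subseteq\OO'$, $\fm\subseteq\fm'$, and $\Sigma\supseteq\Sigma'$. For any ideal $\fd\subseteq(\fm:\OO')$ of $\OO'$, there is an exact sequence
\[
1\to\frac{\rU_{\fm',\Sigma'}(\OO')}{\rU_{\fm,\Sigma}(\OO)}
\to\frac{\rU_{\fm'}(\OO'/\fd)}{\rU_{\fm}(\OO/\fd)}\times\{\pm1\}^{\Sigma\setminus\Sigma'}
\xrightarrow{\ \partial\ }\Cl_{\fm,\Sigma}(\OO)
\xrightarrow{\ e\ }\Cl_{\fm',\Sigma'}(\OO')\to1,
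\]
in which $e([\fa])=[\fa\OO']$.
\end{thm}

\begin{proof}
Put $R=R_{\fm,\Sigma}$, $R'=R_{\fm',\Sigma'}$, and $E=\rU_{\fm',\Sigma'}(\OO')$, and let $G$ be the second group in the sequence. On the monoid $M=\{\alpha\in R':\alpha\OO'+\fd=\OO'\}$, which contains $E$, consider two multiplicative maps. The first, $s:M\to G$, records the residue modulo $\fd$ and the signs at $\Sigma\setminus\Sigma'$. The second, $t:M\to\Cl_{\fm,\Sigma}(\OO)$, is $t(\alpha)=\psi([\alpha\OO'])=[\alpha\OO'\cap\OO]$.

\textit{The first map.} Since $\fd$ is a full lattice in $K\otimes\mathbb{R}$, each coset of $\fd$ contains nonzero elements with any prescribed signs. So $s$ is onto. For $\alpha\in M$ we have $s(\alpha)=1$ if and only if $\alpha\in R$. (Here we use that $\fd\subseteq\fm$, and that a unit of $\OO'/\fd$ lying in $\OO/\fd$ is a unit there, having finite order.) Thus $s|_E$ has kernel $E\cap R$. This equals $\rU_{\fm,\Sigma}(\OO)$, because $\OO\cap(\OO')^\times=\OO^\times$ by Lemma~\ref{lem:ext}(3). So $s$ induces an injection of the first group into $G$, with image $s(E)$.

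\textit{The map $\partial$.} By \eqref{eq:kernel}, $t(\alpha)=1$ if and only if $\varepsilon\alpha\in R$ for some $\varepsilon\in(\OO')^\times$. Any such $\varepsilon$ lies in $E$, since $\alpha$ and $\varepsilon\alpha$ both lie in $R'$. Therefore
\[
t(\alpha)=1\iff s(\alpha)\in s(E).
\]
If $s(\alpha)=s(\beta)$, choose $\gamma\in M$ with $s(\gamma)=s(\alpha)^{-1}$. Then $t(\alpha\gamma)=1=t(\beta\gamma)$, so $t(\alpha)=t(\beta)$. Hence $t=\partial\circ s$ for a homomorphism $\partial$ with kernel $s(E)$ and image $t(M)$.

\textit{The map $e$.} It is well defined by Lemma~\ref{lem:ray}, since $R\subseteq R'$. It is onto by Lemma~\ref{lem:moving} for $(\OO';\fm',\Sigma')$ and Lemma~\ref{lem:ext}(2). To find its kernel, use Lemma~\ref{lem:moving} to represent a class by some $\fa\in\rI^*_\fd(\OO)$. By Lemma~\ref{lem:ray}, $e([\fa])=1$ if and only if $\fa\OO'=\alpha\OO'$ for some $\alpha\in M$. By Lemma~\ref{lem:ext}(2), this says that $\fa=\alpha\OO'\cap\OO$. Thus $\ker e=t(M)$.
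\end{proof}

\section{Concluding remarks}\label{sec:final}

\begin{enumerate}
\item \textit{What each theorem needs.} The proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2} never use that $\psi$ is onto, so they do not depend on Lemma~\ref{lem:moving}. That lemma enters Theorem~\ref{thm:main3} to show that the Galois group is all of $\Cl_{\fm,\Sigma}(\OO)$ and not a proper subgroup.
\item \textit{The role of the order.} By Theorem~\ref{thm:monotone}, the field $H^\OO_{\fm,\Sigma}$ depends only on $\Sigma$ and on the subset $\fm$ of $K$. All orders having $\fm$ as an ideal give the same field, and by Theorem~\ref{thm:main3} their ray class groups modulo $(\fm,\Sigma)$ are canonically isomorphic.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{CP}
F.~Campagna and R.~Pengo,
\textit{Entanglement in the family of division fields of elliptic curves with complex multiplication},
Pacific J. Math. \textbf{317} (2022), 21--66; arXiv:2006.00883.

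\bibitem{Conrad}
K.~Conrad,
\textit{The conductor ideal of an order},
expository notes, University of Connecticut.

\bibitem{Cox}
D.~A.~Cox,
\textit{Primes of the form $x^2+ny^2$},
2nd ed., Wiley, 2013.

\bibitem{Kopp}
G.~S.~Kopp,
\textit{Ray class monoids for orders of number fields},
arXiv:2610.11353 (2026).

\bibitem{KL}
G.~S.~Kopp and J.~C.~Lagarias,
\textit{Ray class groups and ray class fields for orders of number fields},
Essential Number Theory \textbf{4} (2025), no.~1, 1--65; arXiv:2212.09177.
Numbering refers to the version dated November 30, 2024.

\bibitem{LD}
C.~Lv and Y.~Deng,
\textit{On orders in number fields: Picard groups, ring class fields and applications},
Sci. China Math. \textbf{58} (2015), 1627--1638; arXiv:1405.5776.

\bibitem{Pengo}
R.~Pengo,
\textit{Mahler measures, special values of $L$-functions and complex multiplication},
Ph.D. thesis, University of Copenhagen, 2020.

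\bibitem{Sohngen}
H.~S\"ohngen,
\textit{Zur komplexen Multiplikation},
Math. Ann. \textbf{111} (1935), 302--328.

\end{thebibliography}

\end{document}
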